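# Comparator automata in conjugacy growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjugacy growth function of a group counts the conjugacy classes that meet the ball of radius $n$. Ciobanu, Evetts and Ho proved that its generating series is transcendental for the solvable Baumslag–Solitar groups with their standard generators. They conjectured the same for every finite generating set.

We prove this conjecture. For every finite generating set, the number of classes is within constant factors of $\alpha^n/n$, where $\alpha$ is the growth rate of the group. The same holds for lamplighter groups, for the fundamental groups of all closed Sol manifolds, and for Anosov torus bundles of any dimension. The proof adapts the discounted-sum comparator of Bansal, Chaudhuri and Vardi to sums that are wrapped around a circle.

For a general abelian-by-cyclic group the comparator may be infinite, but a polynomial bound can replace its finiteness. We show that in every finitely generated virtually abelian-by-cyclic group of exponential growth, and for every finite generating set, the conjugacy growth rate equals the growth rate and the conjugacy ratio is zero.

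## 1 Introduction

Counting conjugacy classes by word length is the group-theoretic analogue of counting closed geodesics. Let $G$ be a group with a finite generating set $S$. Write $\beta(n)$ for the number of elements of length at most $n$, and $c(n)$ for the number of conjugacy classes that contain such an element. The coarse growth types of these functions do not depend on $S$. Finer properties, such as the algebraic nature of a growth series, can depend on it [Sto96].

Three conjectures predict fine properties of $c(n)$ for *every* generating set.

1. Evetts conjectured that $\sum c(n)z^n$ is transcendental whenever $G$ is finitely presented and not virtually abelian [Eve19].
2. Ciobanu, Evetts and Ho conjectured that $c(n)$ and $\beta(n)$ have the same exponential rate in finitely presented groups [CEH20].
3. Ciobanu, Cox and Martino conjectured that $c(n)/\beta(n)$ tends to zero unless $G$ is virtually abelian [CCM19].

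In groups of exponential growth, results for all generating sets have mostly come from negative curvature. The basic solvable test case is the Baumslag–Solitar group $BS(1,d)=\langle a,t\mid tat^{-1}=a^d\rangle$, with $d\ge2$. For the generators $\{a,t\}$, its conjugacy growth series was computed and shown to be transcendental in [CEH20], and the case of other generating sets was left as a conjecture. That computation needs an explicit list of geodesics, which is not available for arbitrary generators.

In this paper, we replace the list of geodesics by a *comparator automaton*. Comparators were introduced for quantitative verification by Bansal, Chaudhuri and Vardi [BCV22]. Their comparator relates the discounted sums of two sequences without evaluating either sum. It follows a sequence of carries, and it is finite because the carries are bounded. In $BS(1,d)$, a word evaluates to a discounted sum, and conjugacy compares such sums around a circle. We construct a finite comparator for this cyclic comparison. Its number of states bounds the information lost when two words are concatenated, and also the information lost when a word is closed into a cycle.

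The construction works for every $\mathbb Z[t,t^{-1}]$-module $M$ that is *hyperbolic*, meaning finitely generated and annihilated by a polynomial with no zero on the unit circle. Suppose that $M$ is infinite and hyperbolic, and that $G$ contains $M\rtimes\mathbb Z$ with finite index. We prove that for every finite generating set there is $\alpha>1$ with
$$\beta(n)\asymp\alpha^n\qquad\text{and}\qquad c(n)\asymp\frac{\alpha^n}{n}$$
(Theorem 4.10). All three conjectured conclusions follow for these groups. In particular, the conjecture for $BS(1,d)$ is true (Corollary 4.11).

We then drop hyperbolicity. The two estimates can now fail. We show that the conclusions of the second and third conjectures still hold, in all finitely generated virtually abelian-by-cyclic groups of exponential growth (Theorem 5.2).

Definitions are collected in §2, and the comparator is constructed in §3. Hyperbolic modules are treated in §4: we study geodesics (§4.1), count elements (§4.2), and count classes (§4.3). Arbitrary modules are the subject of §5, and §6 lists remaining questions.

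### 1.1 Related work

Estimates of order $\alpha^n/n$ are known for non-elementary word-hyperbolic groups [CK02, AC17] and for many groups with contracting elements [GY22]. Solvable groups that are not virtually nilpotent have exponential conjugacy growth [BC10], but that theorem does not identify the rate. Finer results concern particular generating sets of $BS(1,d)$ [CEH20] and of wreath products [Mer16]. Guo proved the third conjecture for abelian-by-cyclic groups, for generating sets that consist of the stable letter and elements of the abelian subgroup [Guo24]. For recent work on Heisenberg groups, see [Van26]. We know of no earlier proof of transcendence for all generating sets of a solvable group of exponential growth.

Several of our tools have precedents.

- Finite carry automata for algebraic bases are classical in numeration [Fro92], and the rewriting rule in Lemma 3.2 appears in work on parallel addition [FPS11].
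- Inverting a hyperbolic polynomial in $\ell^1$ is standard in algebraic dynamics [LS99]. Putman used automata on Laurent polynomials to study Sol groups with particular generators [Put06].
- Counting cyclic permutations is the usual source of the factor $1/n$ [CK02, AC17, CCM19], and the transcendence criterion is from [Fla87].
- We borrow two devices from self-avoiding walks: local modifications in the spirit of Kesten [Kes63], and the bridge decomposition of Hammersley and Welsh [HW62].

## 2 Preliminaries

Let $S=S^{-1}$ be a finite generating set of $G$. Let $|g|$ be the word length, $B(n)$ the ball of radius $n$, and $\beta(n)=|B(n)|$. By submultiplicativity, the *growth rate* $\alpha=\lim\beta(n)^{1/n}$ exists and $\beta(n)\ge\alpha^n$.

**Definition 2.1** (Conjugacy growth [CEH20, CCM19]). Let $c(n)$ be the number of conjugacy classes that meet $B(n)$. The *conjugacy growth series* is $\sum_n c(n)z^n$. The *conjugacy growth rate* is $\limsup c(n)^{1/n}$, and the *conjugacy ratio* is $\limsup c(n)/\beta(n)$.

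Counting classes of length exactly $n$ multiplies the series by $1-z$, which does not affect transcendence.

Let $\Lambda=\mathbb Z[t,t^{-1}]$. This is a Noetherian unique factorization domain. Each of its nonzero prime ideals is either principal or has a finite quotient. For a finitely generated $\Lambda$-module $M$, the group $H=M\rtimes\mathbb Z$ has multiplication
$$(m,k)(m',k')=(m+t^km',\,k+k').$$
Every finitely generated abelian-by-(infinite cyclic) group has this form.

**Definition 2.2** (Hyperbolic module). A polynomial $f\in\Lambda$ is *hyperbolic* if it has no complex zero of modulus $1$. Nonzero constants are allowed. A finitely generated $\Lambda$-module is *hyperbolic* if a hyperbolic polynomial annihilates it.

Throughout, $G$ contains $H=M\rtimes\mathbb Z$ with finite index, and $T\ni1$ is a set of right coset representatives. Conjugation in $H$ is given by
$$(y,j)(m,k)(y,j)^{-1}=(t^jm-(t^k-1)y,\;k). \tag{1}$$
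So for $k\ge1$, the $H$-conjugates of $(m,k)$ have the form $(m',k)$, with $m'$ in one of at most $k$ cosets of $(t^k-1)M$. A conjugacy class of $G$ is a union of at most $|T|$ orbits under conjugation by $H$.

### Walks

Each $g\in G$ is uniquely $(m,k)r$ with $r\in T$. We call $k$ its *position* and $r$ its *type*. A *walk* is a path in the Cayley graph. A walk from $g$ to $g'$ *spells* $g^{-1}g'$.

For $r\in T$ and $s\in S$, write $rs=(e,j)r'$. Fix a finite set $E=-E\subseteq M$ containing $0$ and all these $e$, and an integer $R\ge1$ bounding all these $|j|$. The step labelled $s$ from $(m,k)r$ leads to $(m+t^ke,k+j)r'$. We say that it is *located at* $k$ and *deposits* $t^ke$. The deposit of a walk is the sum of the deposits of its steps. We use three facts.

* **(W1)** A walk from position $a$ and type $r$ to position $b$ and type $r'$, with deposit $w$, spells $r^{-1}(t^{-a}w,b-a)r'$. Also $|(m,k)|\ge|k|/R$.
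* **(W2)** Left translation by $M$ preserves positions, types and deposits. Hence walks can be concatenated whenever their positions and types match, and their deposits add.
* **(W3)** A geodesic from $(0,a)r$ to $(0,b)r'$ has deposit $0$ and length $O(|a-b|+1)$. We call it a *connector*.

### Notation and terminology

A *digit set* is a finite subset of $M$ containing $0$. For $x\in M$ we abbreviate $|(x,0)|$ to $|x|$. For a Laurent series $p$, the sum of the absolute values of its coefficients is $\|p\|_1$. The letter $C$ denotes a large integer that depends only on $G,H,S,T$ and the digit sets in use. It may change from line to line. We write $u(n)\asymp v(n)$ if $v(n)/C\le u(n)\le Cv(n)$ for all $n\ge1$.

## 3 Comparator automata

Let $D$ be a digit set. The *value* of a word $A\in D^k$ is $\mathrm{val}(A)=\sum_{i=0}^{k-1}t^iA[i]$. When $t$ acts as division by $d$, this is the discounted sum with discount factor $d$. Let $V_k(D)$ be the set of values of words in $D^k$, with $V_0(D)=\{0\}$.

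Following the carry equations of [BCV22], consider the graph on $M$ with transitions
$$x\xrightarrow{(a,b)}x'\quad\text{iff}\quad tx'=x+a-b\qquad(a,b\in D).$$
For $A,B\in D^k$, the path from $x$ labelled $(A,B)$ ends at $t^{-k}(x+\mathrm{val}(A)-\mathrm{val}(B))$. It is therefore closed exactly when
$$\mathrm{val}(A)-\mathrm{val}(B)=(t^k-1)x. \tag{2}$$

**Definition 3.1** (Comparator). The *comparator* $\mathcal A_D$ is the restriction of this graph to the vertices that lie on a nonempty closed path. Its number of states is denoted by $\kappa(D)$.

Closed paths at $0$ recognize equality of values. Closed paths at arbitrary states recognize congruence modulo $(t^k-1)M$.

### Binary comparator

Let $M=\mathbb Z[1/2]$, let $t$ act as $2$, and let $D=\{0,1\}$. By (2), the states are $-1$, $0$ and $1$. State $0$ has loops labelled $(0,0)$ and $(1,1)$. State $1$ has a loop labelled $(1,0)$, and state $-1$ has a loop labelled $(0,1)$. Every closed path stays at one state. Thus $0^k$ and $1^k$ are the only distinct binary words of length $k$ that agree modulo $2^k-1$.

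### 3.1 Bounded carries

For the rest of §3, let $M$ be annihilated by a hyperbolic polynomial $f$. The reciprocal of a hyperbolic polynomial is analytic near the unit circle, so its Laurent expansion there is absolutely summable. We first use this to find one digit set that represents all of $M$.

**Lemma 3.2.** *There are an integer $N\ge1$ and $p\in\Lambda$ with $\|p\|_1<N$ such that $Nm=pm$ for all $m\in M$. Moreover, there is a digit set $D_0=-D_0$ such that every element of $M$ is a finite sum $\sum_{i\in\mathbb Z}t^id_i$ with $d_i\in D_0$.*

*Proof.* Approximate $1/f$ by a Laurent polynomial $q$ with rational coefficients, so that $\|1-fq\|_1<1$. Choose $N\geq 1$ with $Nq\in\Lambda$, and put $p=N-f\cdot Nq$. This proves the first claim.

Let $a_1,\dots,a_s$ generate $M$. Write $m=\sum_j q_ja_j$ with $q_j\in\Lambda$ and $\sum_j\|q_j\|_1$ minimal. If some coefficient had absolute value at least $N$, then replacing $\pm Nt^i$ by $\pm t^ip$ would decrease this sum. So $D_0=\{\sum_j n_ja_j: n_j\in\mathbb Z,\ |n_j|<N\}$ suffices. ∎

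A *null sequence* over $D$ is a finitely supported sequence $(e_i)_{i\in\mathbb Z}$ in $D$ with $\sum t^ie_i=0$. Its *carries* are $X_j=t^{-j}\sum_{i<j}t^ie_i$. They vanish for large $|j|$ and satisfy $tX_{j+1}=X_j+e_j$.

**Lemma 3.3.** *For each digit set $D$, the carries of all null sequences over $D$ form a finite set.*

*Proof.* By shifting, it is enough to consider $X_0$. The module $M$ has a finite filtration whose quotients are of the form $\Lambda/\mathfrak p$, with $\mathfrak p$ prime. Each such $\mathfrak p$ contains $f$. We use induction on the length of the filtration, the case $M=0$ being trivial. Suppose that the lemma holds for a submodule $M'$ with $M/M'\cong\Lambda/\mathfrak p$.

*Case 1: $M/M'$ is finite.* Choose coset representatives, including $0$, and let $y_j$ represent $X_j$. Put
$$e'_j=e_j+y_j-ty_{j+1}=t(X_{j+1}-y_{j+1})-(X_j-y_j).$$
The first expression ranges over a fixed finite set. The second shows that $(e'_j)$ is a null sequence in $M'$ with carries $X_j-y_j$. By induction $X_0-y_0$ has finitely many possible values, and hence so does $X_0$.

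*Case 2: $\mathfrak p=(q)$.* Then $q$ divides $f$, so $q$ is hyperbolic. Let $u\in M$ map to $1\in\Lambda/(q)$. Write each $e\in D$ as $a_eu+e'$ with $a_e\in\Lambda$ and $e'\in M'$, taking $a_0=0$.

For a null sequence we have $\sum t^ia_{e_i}=qh$ for some $h=\sum h_it^i\in\Lambda$. The coefficients on the left are bounded in terms of $D$. Since $\|1/q\|_1<\infty$, so are the integers $h_i$. Consider
$$w=\sum_{i<0}t^i(a_{e_i}-h_iq)=-\sum_{i\ge0}t^i(a_{e_i}-h_iq).$$
The first expression bounds the exponents of $w$ from above, and the second bounds them from below. Its coefficients are also bounded. So $w$ ranges over a finite set.

Finally, $(e_i'+h_i\,qu)_i$ is a null sequence over a fixed digit set in $M'$. Its carry at $0$ is $X_0-wu$, and induction applies. ∎

We now pass from null sequences to closed paths.

**Theorem 3.4.** *If $M$ is hyperbolic, then the comparator $\mathcal A_D$ is finite for every digit set $D$.*

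*Proof.* Let $x$ be a state, so that (2) holds for some $k\ge1$ and $A,B\in D^k$. Expand $x$ over $D_0$, and choose $n$ so that the expansion is supported in $(-nk,nk)$. Summing translates of (2) gives
$$t^{-nk}x+\sum_{j=-n}^{n-1}t^{jk}\bigl(\mathrm{val}(A)-\mathrm{val}(B)\bigr)-t^{nk}x=0.$$
Expanding each term into digits yields a null sequence over $D-D+D_0$. Its carry at $0$ is
$$t^{-nk}x+\sum_{j=-n}^{-1}t^{jk}(t^k-1)x=x.$$
By Lemma 3.3, there are finitely many such $x$. ∎

### 3.2 Counting with comparators

We will use finiteness of the comparator in three ways.

**Corollary 3.5.** *Let $M$ be hyperbolic, let $D$ be a digit set, and let $k,l\ge1$.*

1. *The map $V_k(D)\times V_l(D)\to V_{k+l}(D)$ given by $(v,w)\mapsto v+t^kw$ is at most $\kappa(D)$-to-one.*
2. *Each coset of $(t^k-1)M$ contains at most $\kappa(D)$ elements of $V_k(D)$.*
3. *If $M$ is infinite, there are $a\in M$ and $L\ge1$ such that the sums $w_J=\sum_{j\in J}t^ja$, for finite sets $J\subseteq\{0,L,2L,\dots\}$, are pairwise distinct.*

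*Proof.* If $v+t^kw=v'+t^kw'$, then the two concatenated words label a closed path at $0$. After $k$ letters this path is in state $t^{-k}(v-v')$. For fixed $(v,w)$, that state determines $(v',w')$. This proves the first item. The second follows from (2).

For the third item, choose $a$ with infinite orbit under $t$. Such an element exists. Otherwise some $t^j-1$ with $j\geq1$ annihilates $M$. It is coprime to $f$ over $\mathbb Q$, so a nonzero integer also annihilates $M$, and then $M$ is finite.

Let $L>\kappa(\{0,a\})$, and suppose that $w_J=w_{J'}$ with $J\ne J'$. The corresponding words, padded with enough zeros, label a closed path at $0$. After their first difference, the path visits $\pm t^{-1}a,\dots,\pm t^{-L}a$, with a common sign. These are $L$ distinct states, a contradiction. ∎

## 4 Conjugacy growth for hyperbolic modules

In this section $M$ is infinite and hyperbolic, except in Lemma 4.9. For $J\subseteq[0,k)$, the elements $(w_J,k)$ of Corollary 3.5(3) have length $O(k)$. Hence $\alpha>1$.

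**Key ideas.** Call $(v,k)$ *straight* if $k\ge0$ and $v\in V_k(D)$, for a digit set $D$ chosen below. By Corollary 3.5(2), a conjugacy class contains only $O(n)$ straight elements of length at most $n$. So the main task is to show that straight elements fill a positive proportion of each ball.

We cut an element into a straight part and two elements of $M$, at bounded cost in length. We then show that the elements of $M$ have finite total weight when $x$ is given weight $\alpha^{-|x|}$. The reason is that a walk to an element of $M$ crosses its range twice, and the two crossings can be changed in exponentially many ways that cancel.

### 4.1 Geodesics

We begin by showing that repeating a deposit at one position is wasteful.

**Lemma 4.1.** *For all $e\in E$ and $n\ge0$, we have $|ne|\le n/2+C$.*

*Proof.* The limit $\tau(m)=\lim_n|nm|/n$ exists by subadditivity. Since $M$ is abelian, $\tau$ is subadditive, and $\tau(jm)=|j|\tau(m)$ for integers $j$. Conjugation by $(0,1)$ changes lengths by a bounded amount, so $\tau(tm)=\tau(m)$. Lemma 3.2 gives $N\tau(m)=\tau(pm)\le\|p\|_1\tau(m)$. Hence $\tau=0$, and the claim follows because $E$ is finite. ∎

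**Lemma 4.2.** *There is a constant $K$ such that every geodesic has at most $K$ steps located at any one position.*

*Proof.* Divide $\mathbb Z$ into blocks of $R$ consecutive positions. Consecutive steps are located in equal or adjacent blocks. Fix a geodesic of length $n$, and call the number of its steps located in a block the *load* of that block.

Let $K_0\ge1$ be a threshold, to be chosen below. Consider a maximal run of consecutive blocks with loads greater than $K_0$. Suppose that it has $j$ blocks, covers the positions $[a,b)$, and has total load $\ell$. Then $\ell>K_0j$.

Delete the $\ell$ steps located in $[a,b)$. The remaining steps form maximal subwalks, which we call *pieces*. The steps of a piece are all to the left of $[a,b)$ or all to its right. Every piece except possibly the last ends with a step located in one of the two neighbouring blocks. So there are at most $2K_0+1$ pieces. Apart from the ends of the geodesic, the ends of left pieces are within $R$ of $a$, and those of right pieces are within $R$ of $b$.

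Suppose that $n_{i,e}$ of the deleted steps are located at $i$ and deposit $t^ie$. Starting at position $a$ and type $1$, spell the elements $(\sum_en_{i,e}e,\,1)$ for $i=a,\dots,b-1$. This *sweep* ends at position $b$ and has the same deposit as the deleted steps. By Lemma 4.1, it can be done in at most $\ell/2+Cj$ steps.

Now join the following walks by connectors, in this order:

1. the piece at the start of the geodesic, or the trivial walk there if the first step was deleted;
2. the left pieces not used in items 1 and 5;
3. the sweep;
4. the right pieces not used in items 1 and 5;
5. the piece at the end of the geodesic, or the trivial walk there if the last step was deleted.

The first and last connectors have length $O(j)$. The other $O(K_0)$ connectors have bounded length. The new walk has the same start, deposit, final position and final type as the geodesic, so it has the same endpoint. Therefore
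$$n\le n-\ell/2+C_1(j+K_0),$$
where $C_1\geq1$ does not depend on $K_0$.

Take $K_0=4C_1$. Then $C_1j<\ell/4$, so $\ell\le4C_1K_0=K_0^2$. Hence every block has load at most $K=K_0^2$. ∎

From now on, let $D=-D$ be the set of sums of at most $K$ elements of $E$. Write $V_k=V_k(D)$ and $\kappa=\kappa(D)$. Any collection of steps of a geodesic that are located in $[a,a+k)$ has total deposit in $t^aV_k$. This gives two ways of cutting a geodesic.

**Lemma 4.3.** *Every $h=(m,k)$ with $k\ge0$ factors as $(x,0)(v,k)(y,0)$, with $v\in V_k$ and*
$$|x|+|(v,k)|+|y|\le|h|+C.$$

*Proof.* Take a geodesic from $1$ to $h$. Let $x$, $v$ and $t^ky$ be the total deposits of its steps located in $(-\infty,0)$, $[0,k)$ and $[k,\infty)$, respectively. This gives the factorization.

A maximal subwalk of steps of the first kind has both ends within $R$ of position $0$. A maximal subwalk of steps of the third kind has both ends within $R$ of position $k$. By Lemma 4.2, there are boundedly many of these subwalks.

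Replacing each of them by a connector gives a walk that spells $(v,k)$. Joining those of the first kind by connectors gives a walk from position $0$ to itself that spells $(x,0)$. Those of the third kind likewise give a walk from position $k$ to itself that spells $(y,0)$. Each original step is used once, and the connectors have bounded total length. ∎

**Lemma 4.4.** *Every $x\in M$ can be written as $t^a(v-v')$, where $k\ge1$, $-k<a\le0$, $v,v'\in V_k$, and*
$$|(v,k)|+|(v',k)|\le|x|+C.$$

*Proof.* A geodesic from $1$ to $(x,0)$ starts and ends with the same position and type. By (W2), it can be read cyclically. Let $a$ and $a+k-1$ be its least and greatest positions.

Cut the cycle into a walk from position $a$ to position $a+k-1$ and a walk back. Their deposits are $t^av$ and $-t^av'$ for some $v,v'\in V_k$. After adding connectors of bounded length, (W1) shows that they spell $(v,k)$ and $(-t^{-k}v',-k)=(v',k)^{-1}$. ∎

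### 4.2 Counting elements

For a digit set $D'$, put
$$Z_k^{D'}(z)=\sum_{v\in V_k(D')}z^{|(v,k)|}.$$
The size of the comparator bounds this sum at $z=1/\alpha$, uniformly in $k$.

**Lemma 4.5.** *For every digit set $D'$ and every $k\ge0$, we have $Z_k^{D'}(1/\alpha)\le\kappa(D')$.*

*Proof.* The case $k=0$ is trivial. Let $k\ge1$ and $0<z<1/\alpha$, and omit the superscript. Corollary 3.5(1) and the triangle inequality give $Z_k(z)Z_l(z)\le\kappa(D')Z_{k+l}(z)$. Hence
$$\bigl(Z_k(z)/\kappa(D')\bigr)^j\le Z_{jk}(z)/\kappa(D')\qquad(j\geq 1).$$
The right side tends to zero, because $\sum_lZ_l(z)\le\sum_{g\in G}z^{|g|}<\infty$. So $Z_k(z)<\kappa(D')$. Now let $z$ increase to $1/\alpha$. ∎

Next we bound the total weight of $M$.

**Lemma 4.6.** *The sum $Y=\sum_{x\in M}\alpha^{-|x|}$ is finite.*

*Proof.* Take $a$, $L$ and $w_J$ from Corollary 3.5(3), and put $D'=D+\{0,a\}$. Fix $k\ge1$, and let $J$ range over the subsets of $\{0,L,2L,\dots\}\cap[0,k)$.

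For each $j\in J$, a geodesic from $1$ to $(v,k)$ has a vertex at a position $i$ with $|i-j|\le R$. If this vertex has type $r$, insert there a shortest walk spelling $r^{-1}(t^{j-i}a,0)r$. The inserted walk has bounded length, deposits $t^ja$, and returns to the same position and type. Thus, for a constant $C_2$,
$$|(v+w_J,k)|\le|(v,k)|+C_2|J|.$$

For each $u\in V_k-V_k$, choose $v_u,v_u'\in V_k$ with $v_u-v_u'=u$ that minimize
$$\lambda_k(u)=|(v_u,k)|+|(v'_u,k)|.$$
The map $(u,J)\mapsto(v_u+w_J,\,v'_u+w_J)$ into $V_k(D')^2$ is injective. Indeed, the difference of the two coordinates determines $u$, and then $w_J$ determines $J$. Lemma 4.5 now gives
$$\kappa(D')^2\ \ge\ \sum_{u,J}\alpha^{-\lambda_k(u)-2C_2|J|}\ =\ (1+\alpha^{-2C_2})^{\lceil k/L\rceil}\sum_u\alpha^{-\lambda_k(u)}.$$
So $\sum_u\alpha^{-\lambda_k(u)}$ decays exponentially in $k$. By Lemma 4.4,
$$Y\le\alpha^C\sum_{k\ge1}k\sum_{u}\alpha^{-\lambda_k(u)}<\infty.\qquad∎$$

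We can now determine the order of growth of balls.

**Lemma 4.7.** $\beta(n)\asymp\alpha^n$.

*Proof.* Only the upper bound is needed. Let $1/2\le\alpha z<1$. Since $|(v,k)|\ge k/R$, Lemma 4.5 gives $Z_k^D(z)\le\kappa\,(\alpha z)^{k/R}$. Every element of $G$ has the form $h^{\pm1}r$, where $r\in T$ and $h\in H$ has nonnegative position. By Lemmas 4.3 and 4.6,
$$\sum_{g\in G}z^{|g|}\le CY^2\sum_{k\ge0}Z_k^D(z)\le\frac{C}{1-\alpha z}.$$

Let $\sigma_j$ be $\alpha^{-j}$ times the number of elements of length exactly $j$. Choose $z$ with $\alpha z=1-1/(2n+2)$. Then $(\alpha z)^j\ge1/2$ for $j\le n$, and so $\sum_{j\le n}\sigma_j\le C(n+1)$.

Sphere sizes are submultiplicative. Hence, for $0\le j\le n$,
$$\sqrt{\sigma_n}\le\sqrt{\sigma_j\sigma_{n-j}}\le(\sigma_j+\sigma_{n-j})/2.$$
Averaging over $j$ shows that $\sigma_n$ is bounded. As $\alpha>1$, it follows that $\beta(n)\le C\alpha^n$. ∎

**Lemma 4.8.** *The number $b(n)$ of straight elements in $B(n)$ satisfies $b(n)\asymp\alpha^n$.*

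*Proof.* Put $b(j)=0$ for $j<0$. Lemma 4.7 gives $b(j)\le C\alpha^j$ for all integers $j$.

Since $H$ has finite index and inversion reverses positions in $H$, there is $\varepsilon>0$ such that $H\cap B(n)$ has at least $\varepsilon\alpha^n$ elements of nonnegative position. By Lemma 4.3,
$$\varepsilon\alpha^n\le\sum_{x,y\in M}b(n+C-|x|-|y|).$$
The term indexed by $(x,y)$ is at most $C\alpha^n\alpha^{-|x|-|y|}$. By Lemma 4.6, there is a finite set $F\subseteq M^2$, independent of $n$, outside which the terms sum to at most $\varepsilon\alpha^n/2$. Hence $|F|\,b(n+C)\ge\varepsilon\alpha^n/2$. Since the identity is straight, the lower bound follows for all $n$. ∎

### 4.3 Counting conjugacy classes

The upper bound on $c(n)$ does not need hyperbolicity, and we prove it in general for use in §5.

**Lemma 4.9.** *Let $M$ be any finitely generated $\Lambda$-module. If $\alpha>1$, then $c(n)\le C\beta(n)/n$ for all $n\ge1$.*

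*Proof.* Let $P$ be the submodule of elements with finite orbit under $t$. We first show that $|P\cap B(n)|$ is polynomially bounded. As $P$ is finitely generated, some $\theta=t^d-1$ with $d\ge1$ annihilates it. Choose $e\ge1$ with $\ker\theta^e=\ker\theta^{2e}$ on $M$. Then $P\cap\theta^eM=0$. So $P$ embeds in the quotient $(M/\theta^eM)\rtimes\mathbb Z$ of $H$. This quotient is finitely generated and virtually nilpotent, so it has polynomial growth. The claim follows, since each element of $H\cap B(n)$ is a product of at most $n$ elements of a fixed finite subset of $H$.

Now let $u\in H$ have nonzero position. Suppose that $(m,k)r$ and $(m',k)r$ both commute with $u$. Then so does $(m-m',0)$, and (1) gives $m-m'\in P$. Thus the centralizer of $u$ has at most $n^{O(1)}$ elements in $B(n)$, uniformly in $u$.

Fix $0<\delta<1$. For each class that meets $B(n)$, choose a representative $g\in B(n)$ and a geodesic $1=g_0,\dots,g_\ell=g$. The conjugates $g_i^{-1}gg_i$ are spelled by cyclic permutations of this geodesic, so they lie in $B(n)$. We distinguish three cases.

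*Case 1: the class has at least $\delta^2n/(2|T|)$ elements in $B(n)$.* There are at most $2|T|\beta(n)/(\delta^2n)$ such classes.

*Case 2: the geodesic visits at most $\delta n$ positions.* These positions lie in $[-R\delta n,R\delta n]$. The element $g$ is determined by its position, its type, and the number of steps with each location and each digit $e\in E$. With $N=|E|(2\lceil R\delta n\rceil+1)$, there are at most $Cn\binom{n+N}{N}$ possibilities. The exponential rate of this bound tends to $1$ as $\delta\to0$.

*Case 3: neither holds.* Choose one index for each visited position. More than $\delta n/|T|$ of these indices have a common type $r$. Among those, more than $2/\delta$ give the same conjugate $g_i^{-1}gg_i$. Two of the latter, $i<j$, satisfy $j-i\le\delta n$.

Write $g_i=h_ir$ and $g_j=h_jr$. Then $u=h_i^{-1}h_j\in H$ has nonzero position and length at most $\delta n+C$. It commutes with $h_i^{-1}gh_i$, which lies in the class and in $B(n+C)$. By the centralizer bound, there are at most $\beta(\lceil\delta n\rceil+C)\,n^{O(1)}$ such classes. This has exponential rate $\alpha^\delta$.

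For small $\delta$, the bounds in Cases 2 and 3 have rate less than $\alpha$. Since $\beta(n)\ge\alpha^n$, both are $O(\beta(n)/n)$. ∎

We combine these estimates to obtain the main result.

**Theorem 4.10.** *Let $G$ contain $M\rtimes\mathbb Z$ with finite index, where $M$ is an infinite hyperbolic module. For every finite generating set of $G$, the growth rate $\alpha$ exceeds $1$,*
$$\beta(n)\asymp\alpha^n,\qquad c(n)\asymp\frac{\alpha^n}{n},$$
*and the conjugacy growth series is transcendental over $\mathbb Q(z)$.*

*Proof.* Lemmas 4.7 and 4.9 give the estimate for $\beta(n)$ and the upper bound for $c(n)$.

A straight element $(v,k)\ne1$ of $B(n)$ has $1\le k\le Rn$. By (1) and Corollary 3.5(2), its $H$-conjugacy class contains at most $k\kappa$ straight elements. So a conjugacy class of $G$ contains at most $|T|R\kappa n$ straight elements of $B(n)$. Lemma 4.8 gives $c(n)\ge\alpha^n/(Cn)$.

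As $z$ increases to $1/\alpha$, the series therefore lies between two positive multiples of $\log\frac1{1-\alpha z}$. By Puiseux's theorem, a nonzero algebraic function is asymptotic there to a nonzero multiple of $(1-\alpha z)^q$, for some rational $q$. No such power is comparable to the logarithm. ∎

**Corollary 4.11.** *Theorem 4.10 applies to the following groups. In particular, their conjugacy growth series are transcendental for every finite generating set.*

1. *The groups $BS(1,d)$ with $|d|\ge2$.*
2. *The lamplighter groups $F\wr\mathbb Z$, with $F$ finite, abelian and nontrivial.*
3. *The groups $\mathbb Z^r\rtimes_A\mathbb Z$, where $r\geq2$ and $A\in GL_r(\mathbb Z)$ has no eigenvalue of modulus $1$.*
4. *The fundamental groups of closed Sol $3$-manifolds.*

*Proof.* For the first three items, take $f$ to be $t-d$, the constant $|F|$, and the characteristic polynomial of $A$, respectively. A closed Sol manifold is finitely covered by a torus bundle with Anosov monodromy [Sco83]. So its fundamental group contains a group from the third item with finite index. ∎

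## 5 Conjugacy growth for arbitrary modules

The estimates of Theorem 4.10 can fail without hyperbolicity. The group $BS(1,2)\times\mathbb Z$ is abelian-by-cyclic. Let $S_0\ni1$ be a symmetric generating set of $BS(1,2)$, and take $S=S_0\times\{-1,0,1\}$. Balls are then products of balls, so $\beta(n)\asymp n\alpha^n$ and $c(n)\asymp\alpha^n$.

The comparator can also be infinite. When $M=\mathbb Z$ and $t$ acts trivially, every integer is a state. However, a polynomial version of Corollary 3.5(2) survives if the circle may be lengthened slightly.

Let $M$ be any finitely generated $\Lambda$-module. Let $W(n,k)$ be the set of sums of at most $n$ terms $t^ie$, with $0\le i\le k$ and $e\in E$.

**Lemma 5.1.** *For every $k\ge0$ there is $\ell$ with $k<\ell\le k+C$ such that, for all $n$,*
$$|W(n,k)\cap(t^\ell-1)M|\le(n+k+2)^C.$$

*Proof.* By primary decomposition, $M$ embeds in a finite product of its quotients, each of which has a single associated prime. Each of these quotients is of one of three kinds:

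- **(a)** It is torsion-free over $\Lambda$, and so embeds in a free module $\Lambda^r$.
- **(b)** It is annihilated by a nonzero integer.
- **(c)** It is torsion-free over $\mathbb Z$, and is annihilated by a power of an irreducible nonconstant polynomial $q$.

It suffices to prove the bound in each quotient, with a common $\ell$.

Consider the finitely many roots $\zeta\ne1$ of modulus $1$ of the polynomials $q$. Choose $\delta>0$ with $|\zeta-1|\ge2\delta$ for all of them. The integers $j$ with $|\zeta^j-1|<\delta$ for all these roots have bounded gaps, by uniform recurrence of rotations on a compact torus. For such $j$, the integer $\ell=j+1$ satisfies $|\zeta^\ell-1|\ge\delta$. Choose such an $\ell$ with $\ell-k$ bounded, and larger than the constant required in case (a).

*Case (a).* The coordinates of elements of $W(n,k)$ have exponents in an interval of length $k+O(1)$. If $\ell$ exceeds that length, no nonzero coordinate is divisible by $t^\ell-1$.

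*Case (b).* The quotient is hyperbolic, and the image of $E$ generates a finite subgroup $D'$. Since $W(n,k)\subseteq V_\ell(D')$, Corollary 3.5(2) gives a constant bound.

*Case (c).* The quotient embeds in $\mathbb Z[1/N]^r$ for some $N$ and $r$, with $t$ acting by an invertible matrix $A$. If $q(1)=0$, then the quotient is a lattice and $A$ is unipotent, so $W(n,k)$ itself has polynomial size.

Otherwise, let $u=(A^\ell-1)y\in W(n,k)$, with $y$ in the quotient. Work over $\mathbb R$ and over $\mathbb Q_p$ for each prime $p\mid N$. In each case, split the space into three $A$-invariant summands, on which the eigenvalues have absolute value less than, greater than, or equal to $1$. We bound each component of $y$.

- On the contracting summand, $u$ has norm $O(n)$, and $(A^\ell-1)^{-1}$ is bounded uniformly in $\ell\geq1$.
- On the expanding summand, the same argument applies to $y=(1-A^{-\ell})^{-1}A^{-\ell}u$.
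- On the third summand over $\mathbb Q_p$, the powers $A^j$, $j\in\mathbb Z$, are bounded by the Cayley–Hamilton theorem. By the ultrametric inequality, the whole finitely generated module has bounded projection to this summand.
- On the third summand over $\mathbb R$, the powers of $A$ grow polynomially. Our choice of $\ell$ keeps $|\det(A^\ell-1)|$ away from zero there. Cramer's rule bounds the component of $y$ by a polynomial in $n+k$.

So the real norm of $y$ and its $p$-adic norms for $p\mid N$ are polynomially bounded. Its coordinates therefore have polynomially bounded numerators and denominators. This leaves polynomially many choices for $y$, and hence for $u$. ∎

Since only exponential rates are at stake, we can afford to cut a geodesic into more pieces than in §4.

**Theorem 5.2.** *Let $G$ be a finitely generated virtually abelian-by-cyclic group of exponential growth. For every finite generating set,*
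$$\limsup_{n\to\infty}c(n)^{1/n}=\alpha\qquad\text{and}\qquad \frac{c(n)}{\beta(n)}=O(1/n).$$

*Proof.* As $G$ is not virtually abelian, it contains some $M\rtimes\mathbb Z$ with finite index. The second statement is Lemma 4.9. For the first, only the lower bound needs proof.

Call a walk a *bridge* if all its positions lie between those of its two ends. Its *span* is the distance between these two positions. We claim that a walk of length at most $n$ splits into $O(\sqrt n)$ bridges, as in [HW62].

First cut the walk at a vertex of least position. Moving forward from there, cut at the last vertex of greatest position, then at the last vertex of least position in what remains, and so on. The resulting bridges have spans $s_1\ge s_2>s_3>\cdots$, with sum at most $Rn$. So there are $O(\sqrt n)$ of them. The part before the first cut is treated in the same way, backwards.

Let $C_3=2\max_{r\in T}|r|$, and put
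$$U(n)=\{(v,k): 0\le k\le Rn,\ v\in W(n,k),\ |(v,k)|\le n+C_3\}.$$
By (W1), a bridge of length $j$ spells an element of $T^{-1}U(j)^{\pm1}T$. Suppose that $|U(j)|=O(\gamma^j)$ for some $1\le\gamma<\alpha$. Choosing the lengths of the bridges and the elements they spell would give $\beta(n)\le n^{O(\sqrt n)}\gamma^n$. This contradicts $\beta(n)\ge\alpha^n$. Hence $\limsup|U(n)|^{1/n}\ge\alpha$.

For each $n$, at least $|U(n)|/(Rn+1)$ elements $(v,k)$ of $U(n)$ have the same $k$. Take $\ell$ for this $k$ from Lemma 5.1. The corresponding elements $(v,\ell)=(v,k)(0,\ell-k)$ lie in $B(n+C)$.

The differences of their first coordinates lie in $W(2n,k)$. So each coset of $(t^\ell-1)M$ contains only $n^{O(1)}$ of these coordinates. By (1), each conjugacy class of $G$ contains only $n^{O(1)}$ of the elements $(v,\ell)$. Therefore $c(n+C)\ge|U(n)|/n^{O(1)}$, which proves the lower bound. ∎

## 6 Concluding remarks

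We have determined conjugacy growth up to constant factors, for every word metric on a class of solvable groups that includes $BS(1,d)$ and the Sol manifold groups. This settles the transcendence conjecture for $BS(1,d)$. The proof uses no normal form for geodesics. A finite comparator controls the multiplicities in the count, and a bound on visits to each position allows geodesics to be cut at bounded cost.

For modules that are not hyperbolic, we obtain the conjugacy growth rate and the conjugacy ratio, but not transcendence. The example in §5 shows that the leading order of $c(n)$ cannot decide that question. For hyperbolic modules, we do not know whether $nc(n)/\alpha^n$ converges along residue classes, or whether the series can satisfy a linear differential equation with polynomial coefficients.

## References

[AC17] Y. Antolín and L. Ciobanu. Formal conjugacy growth in acylindrically hyperbolic groups. *Int. Math. Res. Not.*, 2017.

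[BC10] E. Breuillard and Y. de Cornulier. On conjugacy growth for solvable groups. *Illinois J. Math.* 54, 2010.

[BCV22] S. Bansal, S. Chaudhuri and M. Y. Vardi. Comparator automata in quantitative verification. *Log. Methods Comput. Sci.* 18(3), 2022.

[CCM19] L. Ciobanu, C. G. Cox and A. Martino. The conjugacy ratio of groups. *Proc. Edinb. Math. Soc.* 62, 2019.

[CEH20] L. Ciobanu, A. Evetts and M.-C. Ho. The conjugacy growth of the soluble Baumslag–Solitar groups. *New York J. Math.* 26, 2020.

[CK02] M. Coornaert and G. Knieper. Growth of conjugacy classes in Gromov hyperbolic groups. *Geom. Funct. Anal.* 12, 2002.

[Eve19] A. Evetts. Rational growth in virtually abelian groups. *Illinois J. Math.* 63, 2019.

[Fla87] P. Flajolet. Analytic models and ambiguity of context-free languages. *Theoret. Comput. Sci.* 49, 1987.

[FPS11] C. Frougny, E. Pelantová and M. Svobodová. Parallel addition in non-standard numeration systems. *Theoret. Comput. Sci.* 412, 2011.

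[Fro92] C. Frougny. Representations of numbers and finite automata. *Math. Systems Theory* 25, 1992.

[Guo24] D. Guo. The conjugacy ratio of abelian-by-cyclic groups. arXiv:2410.23034, 2024.

[GY22] I. Gekhtman and W. Yang. Counting conjugacy classes in groups with contracting elements. *J. Topol.* 15, 2022.

[HW62] J. M. Hammersley and D. J. A. Welsh. Further results on the rate of convergence to the connective constant of the hypercubical lattice. *Quart. J. Math.* 13, 1962.

[Kes63] H. Kesten. On the number of self-avoiding walks. *J. Math. Phys.* 4, 1963.

[LS99] D. Lind and K. Schmidt. Homoclinic points of algebraic $\mathbb Z^d$-actions. *J. Amer. Math. Soc.* 12, 1999.

[Mer16] V. Mercier. Conjugacy growth series of some wreath products. Preprint, 2016.

[Put06] A. Putman. The rationality of Sol-manifolds. *J. Algebra* 304, 2006.

[Sco83] P. Scott. The geometries of 3-manifolds. *Bull. London Math. Soc.* 15, 1983.

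[Sto96] M. Stoll. Rational and transcendental growth series for the higher Heisenberg groups. *Invent. Math.* 126, 1996.

[Van26] L. Vandeputte. Irrationality of the conjugacy growth on Heisenberg groups. arXiv:2610.37334, 2026.
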